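# Activation barriers and most probable paths of excitable units with two noise sources: One, two and N units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent of the time to first pulse, and the path along which the pulse is initiated, for FitzHugh–Nagumo units with weak external noise $D_1$, weak internal noise $D_2$ and small recovery rate $\epsilon$. The results hold for every ratio of the two noises. For one unit the barrier is obtained in closed form. For any symmetrically coupled network near threshold, the exponent is a coupling factor times the universal factor $(D_1+D_2/\epsilon)/(D_1+2D_2/\epsilon)^2$. For two units the coupling factor is explicit. Under linear coupling one unit always leads the activation, whereas under nonlinear coupling activation becomes collective at one third of the Hopf coupling.

## I. Introduction

A class II excitable unit has a single equilibrium and no saddle. Its noise-induced pulses are therefore not escapes over an evident barrier, and it is unclear how noises acting on the fast and the slow variable combine.

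Franović et al. [1] posed this problem for one and two FitzHugh–Nagumo (FHN) units, with the spiking branch as the terminating set. They simulated the most probable activation paths (MPAPs) and the time to first pulse (TFP), and noticed a similar noise dependence in all their setups. Their analytical estimates of the TFP were qualitative and treated one unit and one noise at a time. They left a systematic theory open.

The two single-noise mechanisms are well known: diffusion to the fold [2], and a Kramers jump at frozen recovery variable [3]. Optimal paths and barriers have been computed numerically [4–6]. Berglund and Landon [7] proved bounds on the spiking probability with both noises near the singular Hopf point, without a sharp exponent. Newby et al. [8] showed that the recovery variable cannot in general be frozen. Grafke and Vanden-Eijnden [9] observed that, in the scaling used below, paths of finite action consist of slow-manifold segments and fast shortcuts. Barriers of coupled units have been analyzed for gradient systems with one noise intensity [10,11].

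Here we solve the two-noise problem in the limit of weak noise and slow recovery. We obtain the exponent of the TFP and the MPAP, and prove that trajectories cluster around this path. To our knowledge, the reduction of both noises to one potential, the universal noise factor and the resulting laws for the two pairs of Ref. [1] are new.

Section II sets up the model. Sections III and IV state the results and compute the barriers for single and coupled units. Section V gives the probabilistic part of the proofs, and Sec. VI discusses their scope.

## II. Background on the model

### A. Dynamics and activation events

Consider $N$ units driven by independent Wiener processes,

$$
\begin{aligned}
dx_i&=f_i\,dt+\sqrt{2D_1}\,dW_1^i,\qquad dy_i=\epsilon(x_i+b)\,dt+\sqrt{2D_2}\,dW_2^i,\\
f_i&=x_i-x_i^3/3-y_i+a\sum_jK_{ij}\,g(x_j+b),\qquad a=b^2-1 .
\end{aligned}\tag{1}
$$

Here $b>1$, and $g(u)=u$ or $g(u)=\arctan u$. The matrix $K$ is symmetric and $A=\mathbb 1-K$ is positive definite, so the equilibrium is stable.

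Trajectories start at the equilibrium. Unit $i$ *fires* when it reaches the spiking branch, meaning that $x_i\ge1$ and $|f_i|\le\zeta$ for an arbitrary fixed tolerance $\zeta>0$. Let $\tau$ be the first time some unit fires. For a pair, let $\tau_c$ be the first time by which both have fired.

Put $D=D_1+D_2/\epsilon$. All limits, and all terms $o(1)$, refer to

$$
\epsilon\to0,\qquad D\ln^3(1/\epsilon)\to0,\qquad \frac{D_2}{\epsilon D}\to\lambda\in[0,1], \tag{2}
$$

at fixed $b$ and $K$. Either noise may be absent, and $D>0$ may vanish arbitrarily fast.

### B. Single units and networks near threshold

In terms of the deviations $(u,w)$ of $(x,y)$ from equilibrium, the drifts are $f=-F(u)-w$ and $\epsilon u$, where

$$
F_i(u)=p(u_i)-a\sum_jK_{ij}g(u_j),\qquad p(u)=au-bu^2+u^3/3 .
$$

We write $s=\epsilon t$ for the slow time and treat two settings.

**(S)** A single unit with $K=0$ and $1<b<2$. Then $F=G'$, with

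$$G(u)=\tfrac a2u^2-\tfrac b3u^3+\tfrac1{12}u^4 .$$

**(N)** A network with fixed $K$ and small $a$. Measure $u,w,t,\epsilon,D$ in units of $a,a^2,a^{-1},a^2,a^3$, respectively. This preserves the form of the equations and the value of $\lambda$. On bounded sets, $F=\nabla G+O(a)$ in $C^2$, with

$$
G(u)=\tfrac12u\cdot Au-\tfrac13\sum_iu_i^3 .\tag{3}
$$

## III. Activation of a single unit by external and internal noise

### A. Method for determining the MPAP

The definitions in this subsection serve both settings, with $F=\nabla G$. Let $m=m(w)$ be the stable rest point of the fast subsystem, so that $F(m)=-w$, and put $d=u-m$. Define

$$B(u,m)=G(u)-G(m)-\nabla G(m)\cdot(u-m).$$

Differentiation in the variables $(u,w)$ gives

$$
\nabla_uB(u,m)=-f,\qquad \nabla_wB(u,m)=d,\qquad \nabla_wB(0,m)=-m. \tag{4}
$$

Thus the *fast relaxation* $\dot u=f$ descends $B(u,m)$, and the *slow relaxation* $dw/ds=m$ descends $B(0,m)$. We divide each potential by the share of noise acting on it:

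$$
V(u,m)=\frac{B(u,m)}{1-\lambda}+\frac{B(0,m)}{\lambda}.\tag{5}
$$

A term with zero denominator is $0$ if its numerator vanishes, and $+\infty$ if it is positive. For $0<\lambda<1$, expanding (5) gives

$$
V(u,m)=G_\lambda(u)+\frac{B(\lambda u,m)}{\lambda(1-\lambda)},\qquad
G_\lambda(u)=\frac{G(u)-G(\lambda u)/\lambda}{1-\lambda}.\tag{6}
$$

The potential $G_\lambda$ is $G$ with its cubic part multiplied by $1+\lambda$ and its quartic part by $1+\lambda+\lambda^2$. This also defines it at $\lambda=0,1$. We will show that its barrier controls activation.

A *well* is a compact neighborhood $\Omega$ of the origin, in the variables $(u,m)$, with the following properties.

* **(W1)** The variable $m$ ranges over a convex set. With each point $(u,m)$, the set $\Omega$ contains the segment joining it to $(m,m)$. In the interior of $\Omega$, we have $\nabla^2G(m)>0$, and $d\cdot f<0$ whenever $d\ne0$.
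* **(W2)** The minimum $\Delta$ of $V$ on $\partial\Omega$ is attained only at points of the form $(u,m)=(v,\lambda v)$.

We call these minimizers *gates*, and the corresponding points $u=m=\lambda v$ *launch points*. The activation path has two legs. The *slow leg* leads from the equilibrium to a launch point along the time-reversed slow relaxation. A *fast leg* continues to the gate at fixed $w$, along the time-reversed fast relaxation. Let $\mathcal C$ be the closure of the union of all legs.

Write $O_r=\{|m|\le r,\ |d|\le r\}$. We say that trajectories *cluster within $\rho$* if, for some $r\in(0,\rho)$, the following event has probability tending to one. After its last visit to $O_r$ before $\tau$, the trajectory comes within $\rho$ of a gate, and until then it stays within $\rho$ of $\mathcal C$.

### B. The gate and the mean TFP

**Theorem 1.** *In setting (S), let*

$$
v=\frac{2a}{b(1+\lambda)+\sqrt{b^2(1+\lambda)^2-\frac43a(1+\lambda+\lambda^2)}},\qquad
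\Delta=\frac{v^2}{12}\,[\,3a-b(1+\lambda)v\,].\tag{7}
$$

*Then $D\ln\mathbb E\tau\to\Delta$, and $D\ln\tau\to\Delta$ in probability. The unique gate is $(v,\lambda v)$, and trajectories cluster within every $\rho>0$.*

The MPAP therefore follows the refractory branch to $x=\lambda v-b$ and then crosses horizontally to the middle branch at $x=v-b$. At $\lambda=0$ this is the Kramers jump. At $\lambda=1$ it is diffusion to the fold, with $\Delta=(b-1)^3(b+3)/12$.

*Construction of the well.* For $m\le b-1$, let $\bar v(m)$ be the middle root of $G'(u)=G'(m)$, or $b+1$ if there is none. This function is continuous and nonincreasing. For large $R$, take

$$\Omega=\{-R\le m\le b-1,\ \ -2R\le u\le\bar v(m)\}.$$

Property (W1) follows from the shape of the cubic $G'$. On the sides $m=-R$ and $u=-2R$, $V$ is large. On the side $m=b-1$, it is smallest at $u=\bar v(m)$. On the remaining side, for $0<\lambda<1$,

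$$
\frac{d}{dm}V(\bar v(m),m)=G''(m)\,\frac{m-\lambda\bar v(m)}{\lambda(1-\lambda)} .
$$

The function $m-\lambda\bar v(m)$ is increasing, negative at $0$ and positive at $b-1$. Hence there is a unique minimizer, and it has $m=\lambda v$ with $v=\bar v(m)$.

Since $G'(v)=G'(\lambda v)$, the number $v\in(0,b+1)$ is a root of

$$G_\lambda'(v)/v=a-b(1+\lambda)v+\tfrac13(1+\lambda+\lambda^2)v^2 .$$

It is the smaller root, because $G'(b+1)<G'(\lambda(b+1))$ for $b<2$. By (6), $\Delta=G_\lambda(v)$, which gives (7).

For $\lambda=0$, finiteness of $V$ forces $m=0$. For $\lambda=1$ it forces $u=m$, and the minimizer is the fold. Formula (7) holds in both cases. The proof is completed in Sec. V.

## IV. Coupled units: MPAPs and activation times

### A. Universal dependence on the two noises

A nonzero critical point of (3) satisfies $(A\phi)_i=\phi_i^2$ and $G(\phi)=\phi\cdot A\phi/6$. Let $\Gamma$ be the least such critical value, and call the corresponding $\phi$ *ground states*. They depend only on the coupling.

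**Theorem 2.** *In setting (N), fix $K$, $\lambda$ and $\rho>0$. For all sufficiently small $a$, in the original units,*

$$
\limsup\left|\frac{D\ln\mathbb E\tau}{a^3}-\frac{\Gamma}{(1+\lambda)^2}\right|\le\rho .\tag{8}
$$

*The same bound holds for $\tau$ in place of $\mathbb E\tau$, with probability tending to one. In the rescaled units, the gates have $v=\phi/(1+\lambda)$, where $\phi$ is a ground state, and trajectories cluster within $\rho$.*

To leading order, therefore,

$$
\boxed{\ \ln\mathbb E\tau\simeq(b^2-1)^3\,\Gamma\;\frac{D_1+D_2/\epsilon}{(D_1+2D_2/\epsilon)^2}\ }\tag{9}
$$

*Construction of the well.* Put $\|u\|^2=u\cdot Au/(6\Gamma)$, so that ground states have norm one. A maximizer of $\sum u_i^3$ on the unit sphere is a multiple of a critical point. As in the potential-well method [12], it follows that

$$\sum_iu_i^3\le6\Gamma\|u\|^3,$$

with equality exactly for nonnegative multiples of ground states.

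Banach's theorem [13] states that a symmetric multilinear form on a real Hilbert space has the same norm as its restriction to the diagonal. With $r_1=\|m\|$ and $r_2=\|d\|$, it gives $\sum m_id_i^2\le6\Gamma r_1r_2^2$. Consequently

$$
\begin{aligned}
\nabla^2G(m)&\ge(1-2r_1)A, & -d\cdot f&\ge6\Gamma r_2^2(1-2r_1-r_2),\\
B(0,m)&\ge\Gamma(3r_1^2-4r_1^3), & B(u,m)&\ge\Gamma r_2^2(3-6r_1-2r_2).
\end{aligned}\tag{10}
$$

Thus $\Omega=\{2r_1+r_2\le1\}$ satisfies (W1). On its boundary,

$$
V\ge\Gamma\left[\frac{3r_1^2-4r_1^3}{\lambda}+\frac{(1-2r_1)^3}{1-\lambda}\right].
$$

The derivative of the bracket is

$$6(1-2r_1)\left[\frac{r_1}{\lambda}-\frac{1-2r_1}{1-\lambda}\right].$$

So its unique minimum on $[0,\frac12]$ lies at $r_1=\lambda/(1+\lambda)$, and equals $(1+\lambda)^{-2}$. This also holds at $\lambda=0,1$, where finiteness fixes $r_1$.

Equality in the bounds on $B$ requires $m=r_1\phi$ and $d=r_2\phi'$ for ground states $\phi,\phi'$. If $r_1r_2>0$, it also requires $\sum\phi_i\phi_i'^2=\phi\cdot A\phi'=6\Gamma$, that is, $\phi=\phi'$. Conversely, these choices give equality. This proves (W2), with $\Delta=\Gamma/(1+\lambda)^2$ and the stated gates.

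### B. Linear and nonlinear coupling of two units

Write $k=c/a$. The linear coupling $c(x_i-x_j)$ of Ref. [1] has $K_{ii}=k$ and $K_{12}=-k$, and its Hopf threshold is $k=\frac12$. The nonlinear coupling $c\arctan(x_j+b)$ has $K_{ii}=0$ and $K_{12}=k$, and its threshold is $k=1$.

**Theorem 3.** *For either coupling, with fixed $k>0$ below the Hopf threshold, the estimates of Theorem 2 for $\tau$ also hold for $\tau_c$. The barriers and ground states, up to exchange of the units, are as follows.*

| Coupling | $6\Gamma$ | Components of $\phi$ |
|---|---|---|
| linear, $0<k<\frac12$ | $(1-2k)^2(1+k)$ | $\frac12\big[1-2k\pm\sqrt{1-4k^2}\big]$ |
| nonlinear, $0<k<\frac13$ | $(1+k)^2(1-2k)$ | $\frac12\big[1+k\pm\sqrt{(1+k)(1-3k)}\big]$ |
| nonlinear, $\frac13\le k<1$ | $2(1-k)^3$ | both equal to $1-k$ |

*Derivation of the table.* Let $A_\pm$ be the eigenvalues of $A$ on the vectors $(1,\pm1)$. They equal $(1,1-2k)$ for linear coupling and $(1-k,1+k)$ for nonlinear coupling. For $u=(\alpha+\beta,\alpha-\beta)$,

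$$G=A_+\alpha^2+A_-\beta^2-\tfrac23\alpha^3-2\alpha\beta^2 .$$

The symmetric critical point is $\alpha=A_+$, $\beta=0$, with value $A_+^3/3$. The other nonzero critical points exist exactly when $A_-<2A_+$, and have

$$\alpha=\tfrac12A_-,\qquad\beta^2=\tfrac14A_-(2A_+-A_-),\qquad G=\tfrac1{12}A_-^2(3A_+-A_-).$$

Their value is lower by $(2A_+-A_-)^2(A_++A_-)/12$. This gives the table. The claim about $\tau_c$ is proved in Sec. V E.

Under linear coupling the components of $\phi$ have opposite signs, so one unit advances while the other recedes. Under nonlinear coupling the two mirror-image gates merge at $c=(b^2-1)/3$, whatever the noise ratio.

## V. Probabilistic estimates

We use the tools of large deviation theory [14] with estimates uniform in $\epsilon$. The symbols $C$ and $\kappa$ denote large and small positive constants. Errors $O(a)$ occur only in setting (N).

### A. Lower bound on the TFP

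In setting (N), this subsection uses the rescaled units, and $m$ is defined by the exact equation $F(m)=-w$.

Let $\Omega'$ be a compact subset of the interior of $\Omega$. Call smooth functions $U(u,m)$ and $W(m)$ *admissible* on $\Omega'$ if $U\asymp|d|^2$, $W\asymp|m|^2$, $|\nabla U|\le C|d|$, $|\nabla W|\le C|m|$, and

$$
\begin{aligned}
f\cdot\nabla_uU+(1-\lambda)|\nabla_uU|^2&\le-\kappa|d|^2,\\
m\cdot\nabla_wW+\lambda|\nabla_wW|^2&\le-\kappa|m|^2 .
\end{aligned}\tag{11}
$$

It suffices to check (11) for $F=\nabla G$. Indeed, the correction in setting (N) changes $f$ by $O(a|d|)$ and multiplies $\nabla_w$ by $\mathbb 1+O(a)$.

By (4) and (W1), the pair

$$
U=\alpha_1B(u,m),\qquad W=\alpha_2B(0,m)\tag{12}
$$

is admissible whenever $\alpha_1,\alpha_2>0$, $\alpha_1(1-\lambda)<1$ and $\alpha_2\lambda<1$. As the weights increase to their suprema, $U+W$ increases to $V$. By compactness, its minimum over any closed subset of $\Omega$ tends to that of $V$.

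**Lemma 1.** *Let $\mathcal L$ be the generator of the process, $(U,W)$ an admissible pair, and $\gamma>0$. For every sufficiently small $r$ there is $\gamma'\in(0,\gamma)$ such that*

$$\psi=e^{W/D}+e^{(U+W-\gamma')/D}$$

*eventually satisfies $\mathcal L\psi\le0$ on $\Omega'\setminus O_r$, and $\psi,\mathcal L\psi\le e^{\gamma/D}$ on $O_r$.*

*Proof.* Itô's formula, (11) and Young's inequality give

$$
De^{-W/D}\mathcal L\psi\le\epsilon\big(-\kappa|m|^2+C|d|^2+CD\big)+e^{(U-\gamma')/D}\big(-\kappa|d|^2+CD\big).
$$

Choose $r'\le r$ with $Cr'^2\le\kappa r^2/4$. Then choose $\gamma'$ so that $U\ge\gamma'$ whenever $|d|\ge r'$.

If $|d|\ge r'$, the second term is below a negative constant and the first is $O(\epsilon)$.

If $|d|<r'$ and $|m|\ge r$, the first term is at most $-\kappa\epsilon r^2/2$. The second is positive only where $|d|^2=O(D)$. There it is $O(e^{-\gamma'/D})$, which is $o(\epsilon)$ by (2).

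On $O_r$ the bounds follow from $U+W\le Cr^2$. ∎

Let $Y\subset\Omega'$ be closed, with $U+W\ge h>0$ on $Y$, and take $\gamma$ small. Consider successive cycles that start in $O_r$ and end on $Y\cup\partial\Omega'$. The function $\psi$ increases over every completed cycle, and by at least $\frac12e^{(h-\gamma)/D}$ over one that ends in $Y$. Summing Dynkin's formula over the cycles gives

$$
\mathbb E\,\#\{\text{cycles ending in }Y\text{ before time }t\}\le2(1+t)\,e^{(2\gamma-h)/D}.\tag{13}
$$

Optional stopping also gives, for a starting point $z$,

$$
\mathbb P_z(\text{reach }Y\text{ within }\Omega'\text{ before }O_r)\le2e^{[(U+W)(z)+\gamma-h]/D}.\tag{14}
$$

A pulse requires leaving $\Omega'$. Take $\Omega'$ close to $\Omega$ and $Y=\partial\Omega'$ in (13). Then $h$ can be taken arbitrarily close to $\Delta$. This proves the lower bounds in Theorems 1–3, in probability and hence in the mean.

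### B. Controlled trajectories

We now use the original units unless stated otherwise. Assign to additional adapted drifts $h_1,h_2$, in the $u$ and $w$ equations, the cost

$$S=D\int\left(\frac{|h_1|^2}{4D_1}+\frac{|h_2|^2}{4D_2}\right)dt .$$

Suppose that $S\le S_0$ and that an event has probability $q$ under the control. By Girsanov's theorem and Jensen's inequality, its uncontrolled probability is at least

$$
q\exp\big[-S_0/D-\sqrt{2S_0/(qD)}\,\big].\tag{15}
$$

Since $u\cdot F\ge\kappa|u|^4-C$, the positive function

$$\Phi=1+\tfrac12|w|^2+\tfrac\epsilon2|u|^2+\epsilon\,\frac{u\cdot w}{\sqrt{1+|w|^2}}$$

satisfies $\mathcal L\Phi\le\epsilon(C-|u|-|w|)$. Hence there is a compact set $\mathcal K$ such that a trial of duration $T/\epsilon$ started in $\mathcal K$, followed by a return to $\mathcal K$, takes mean time $O(1/\epsilon)$. The same computation confines weakly forced deterministic solutions from $\mathcal K$ to a bounded set independent of $T$ and $a$.

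By (15) and repeated trials, the upper bounds on the means reduce to the following claim. The bounds in probability then follow from Markov's inequality.

> From any point of $\mathcal K$, a control of cost at most $\Delta+\gamma$ produces the activation event in bounded slow time, with probability tending to one.

Here $\gamma>0$ is arbitrary, and in setting (N) the cost is measured in units of $a^3$.

The first step is to prevent trajectories from lingering on repelling branches. The Jacobian $J(u)$ of $F$ is self-adjoint for the inner product with weights $g'(u_i)$. Let $\mu(u)$ be its least eigenvalue.

**Lemma 2.** *Fix $T$ and a deterministic control with $|h_2|\le C\epsilon$. There is a further control of cost $o(1)$ such that the following hold on $0\le s\le T$, with probability tending to one uniformly over bounded initial data.*

*(i) The trajectory is within $o(1)$ of a solution of $\dot u=f+o(1)$, $dw/ds=u+h_2/\epsilon+o(1)$.*

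*(ii) Outside a set of slow times of measure $o(1)$, we have $f=o(1)$ and $\mu(u)\ge-o(1)$.*

We call the times in (ii) *typical*.

*Proof.* Fix $\nu>0$ and divide time into blocks of length $L=(5/\nu)\ln(1/\epsilon)$. Call a block unstable if it starts at a point $u_0$ with $\mu(u_0)\le-\nu$.

During the first time unit of an unstable block, add the drift $n(t)=\pm\epsilon^2\sin^2(\pi t)\,e$ to the $u$ equation. Here $e$ is a unit eigenvector for $\mu(u_0)$, and the sign is chosen by a fair coin. If $\lambda=1$, add $-\dot n$ to the $w$ equation instead, which is equivalent in the variables $(u,w+n)$. The total cost is $O(\epsilon^2)$.

Subtract $\sqrt{2D_1}\int_0^te^{-(t-t')}dW_1(t')$ from $u$, and $\sqrt{2D_2}\,W_2$ from $w$. With probability tending to one, both terms are bounded by

$$\eta=C\sqrt{D\ln(1/\epsilon)}+\sqrt\epsilon .$$

This proves (i), with errors $O(\eta)$.

For (ii), use the Cohen–Grossberg function [15]

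$$
M=\sum_i\int_0^{u_i}[p(\xi)+w_i]\,g'(\xi)\,d\xi-\frac a2\sum_{i,j}K_{ij}g(u_i)g(u_j).
$$

It satisfies $\partial M/\partial u_i=-g'(u_i)f_i$. Along the solution in (i), therefore, $\dot M\le-\kappa|f|^2+C\eta^2$. So the time averages of $|f|$ and $|\dot u|$ are $O(\eta)$.

Call a block *still* if $u$ stays within a small fixed distance $\varrho$ of $u_0$. The fraction of blocks that are not still is $O(\eta L)$, which vanishes by (2).

We claim that in an unstable block, for a given noise path, at most one of the two signs gives a still block. Suppose both do, and let $(\delta u,\delta w)$ be the difference of the two solutions. The noise cancels, and $X=(\delta u,\delta w/\sqrt\epsilon)$ is a bounded solution of

$$
\dot X=\big[\operatorname{diag}(-J(u_0),0)+O(\varrho+\sqrt\epsilon)\big]X+(2n,0),\qquad X(0)=0 .
$$

Choose $\omega\in(\nu/2,\nu)$ at distance at least $\nu/(4N)$ from the spectrum of the constant matrix. Let $X_\pm$ be the spectral components above and below $\omega$, and put $Q=|X_+|^2-|X_-|^2$ in the weighted norm.

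Since $X(1)$ is of order $\epsilon^2$ and nearly parallel to $(e,0)$, we have $Q(1)\ge\kappa\epsilon^4$. For $t\ge1$ and small $\varrho$,

$$\dot Q\ge2\omega Q+\big[\nu/(2N)-C\varrho\big]|X|^2\ge\nu Q .$$

Thus $Q(L)\ge\kappa/\epsilon$, a contradiction.

Each unstable block therefore fails to be still with conditional probability at least $\frac12$. So the expected fraction of unstable blocks also vanishes. On the remaining still blocks, $\mu\ge-2\nu$. Letting $\nu\to0$ sufficiently slowly proves (ii). ∎

### C. Absence of other traps

Apply Lemma 2 with $h_2=0$. We have $\mu\le J_{ii}=x_i^2-1+O(a)$. At typical times each unit is therefore either *left*, with $x_i\le-1+O(a)+o(1)$, or *right*, with $x_i\ge1-O(a)-o(1)$. The following facts concern the solution in Lemma 2(i).

1. The slow time spent in $|x_i|\le0.9$ is $o(1)$.
2. A unit can cross $x_i=-0.9$ upward only if $y_i\le-0.6$. It can cross $x_i=0.9$ downward only if $y_i\ge0.6$. Both follow from $0.9-0.9^3/3=0.657$.
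3. Every slow interval of some fixed length $T_0$ contains a time with $x_i\le-0.9$, because $y_i$ is bounded.

Say that a unit *ignites* when $x_i=0$ and $y_i\le-\frac12$. It then fires within a bounded time, since $f_i\ge0.4$ for $0\le x_i\le1.7$. By facts 1–3, a unit that does not ignite has $x_i<0$ after slow time $T_0$, and is then left at typical times.

When all units are left at a typical time,

$$
u\cdot F(u)\ge\kappa_a|u|^2\tag{16}
$$

for some $\kappa_a>0$. In setting (S), this holds because $p(u)/u>0$ for $u\le b-1$.

In setting (N), we have $u_i\le Ca$. For a large constant $R$, this gives

$$
u\cdot F\ge\sum_i|u_i|^3-Ca|u|^2\ge\kappa|u|^3\qquad\text{if }|u|\ge Ra.\tag{17}
$$

If $|u|\le Ra$, rescale. Then $\nabla^2G(u)\ge-O(a)$, and (16) follows from the identity

$$2u\cdot\nabla G=u\cdot Au+u\cdot\nabla^2G(u)\,u .$$

Finally,

$$\frac{d}{ds}\,\tfrac12\big(|w|^2+\epsilon|u|^2\big)=-u\cdot F+o(1).$$

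If no unit ignites, (16) bounds $\int_{T_0}^T|u|^2ds$ independently of $T$. For large $T$, there is then a typical time at which $u$, and hence $w=-F(u)+o(1)$, is as small as we wish.

At cost $o(1)$, the trajectory thus either produces an ignition or enters any prescribed $O_r$.

### D. Steering through the gate

Start in $O_r$ with $r$ small, and use the rescaled units in setting (N).

*Slow leg.* This step is omitted if $\lambda=0$. Let $\bar m(s)$ traverse the slow leg from $O_r$ to the launch point, stopping just short of it if $\lambda=1$. Apply $h_2=-2\epsilon\bar m$. By (4), the cost is, up to $o(1)$,

$$\lambda^{-1}\int|\bar m|^2ds\le B(0,\lambda v)/\lambda .$$

Near this path $G$ is uniformly convex, so $\frac{d}{dt}|d|\le-\kappa|d|+o(1)$. Hence $w$ follows $dw/ds=m(w)-2\bar m(s)$. By convexity, this flow does not increase distances. The trajectory therefore ends within $O(r)+O(a)+o(1)$ of its target.

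*Fast leg, $\lambda<1$.* This step takes a bounded time, so $w$ is frozen and $m=\lambda v$. Put $u_\pm=v\pm\sigma(v-m)$ with $\sigma$ small. Then $B(u_\pm,m)<B(v,m)$.

By (W1) and (W2), the fast relaxation from $u_-$ converges to $m$. Follow it backward with $h_1=-2f$, and add short straight segments from $m$ and on to $u_+$. The cost is at most $B(v,m)/(1-\lambda)$ plus an arbitrarily small amount. The two legs together cost at most $\Delta+\gamma$.

Now release the control. In setting (S), the unit runs to the spiking branch.

In setting (N), any rest point $u\ne m$ of the fast relaxation has $r_2\ge1-2r_1$ by (10). Hence

$$B(u,m)=\tfrac16\,d\cdot\nabla^2G(m)\,d\ge\Gamma(1-2r_1)^3=B(v,m).$$

The descent from $u_+$ stays below this level. It cannot return to the well, where the boundary values are also at least $B(v,m)$. It therefore leaves every bounded set.

In the original units, the trajectory thus reaches $\max_i|u_i|=Ra$ with $w=O(a^2)$. As long as all $u_j\le b$, a component of maximal modulus satisfies

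$$f_i\ge\tfrac23u_i^2-Ca|u_i|-Ca^2\ge\tfrac12u_i^2 .$$

So the maximum modulus is reached by a positive component, and it grows to $b$ in bounded time. This is an ignition.

*Passage through the fold, $\lambda=1$.* Use Lemma 2, and suppose that no unit ignites. All units are then left at typical times.

In setting (S), apply $h_2=-\epsilon(b+1)$ for a short slow time. This moves $y$ below $-2/3$, where no typical left state exists, a contradiction.

In setting (N), stop the slow leg at $m=(\frac12-\sigma)\phi$. It can be reached by the reversed slow relaxation at cost less than $\Delta$. Then apply $h_2=-\frac32\epsilon\phi$ for a slow time $\sigma$, at cost $O(\sigma)$. Put

$$z=u-\phi/2,\qquad \xi=-w-\nabla G(\phi/2).$$

Initially $\xi=O(\sigma^2)$, and $d\xi/ds=\phi-z+o(1)$. At typical times $z$ is bounded, by (17). At a rest point of the fast relaxation, direct expansion gives

$$z\cdot\nabla^2G(u)\,z=2z\cdot\xi-\phi\cdot\xi-z\cdot Az .$$

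At typical times the left side is at least $-O(a)$. So, up to $O(a)$,

$$|z|^2\le C|\xi|,\qquad \phi\cdot\xi\le C|\xi|^2 .$$

The first bound gives $\xi=\sigma\phi+O(\sigma^{3/2})$ at the end of the interval. This contradicts the second when $\sigma$, and then $a$, are small. Hence a unit ignites.

This proves the claim of Sec. V B for $\tau$.

### E. Firing of the second unit

For the pairs of Theorem 3, we show that an ignition of unit 1 forces an ignition of unit 2, at cost $o(1)$. Work in the original units, and suppose that $x_2<0$ throughout.

Let $I=-cu_1$ for linear coupling and $I=c\arctan u_1$ for nonlinear coupling. At typical times $u_2\le O(a)$ and

$$w_2-I=bu_2^2-u_2^3/3+O(a)u_2+o(1).$$

Since $c=ka$, it follows that

$$
w_2\ge I-O(a^2),\qquad\text{and}\qquad \frac{dw_2}{ds}\le-\kappa\sqrt a\ \ \text{ if }w_2\ge I+c/4 .\tag{18}
$$

As $|I|\le Ca$, the second inequality gives $w_2\le Ca$ after a bounded slow time $T_1$.

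By facts 1–3, there is $s_0>0$, independent of $a$, with the following property at typical times. Unit 1 is left for a slow time $s_0$ before its ignition. It is then right for at least $s_0$, and afterwards left again for at least $s_0$.

Hence there is an interval of length $s_0$ on which $I\le I_0+O(a^2)$, followed immediately by one on which $I\ge I_0+c$:

* For nonlinear coupling, use the upward jump and $I_0=0$, noting that $\arctan2>1.1$.
* For linear coupling, use the downward jump and $I_0=-2c$.

On the first interval, (18) brings $w_2$ below $I_0+c/3+o(1)$ within slow time $O(\sqrt a)<s_0$, and keeps it there. Since $w_2$ is Lipschitz in $s$, the first inequality in (18) fails just after the jump. So $x_2$ reaches $0$, and unit 2 ignites.

For an arbitrary start in $\mathcal K$, wait for the slow time $T_0+T_1+s_0$ before applying Sec. V C. For the trajectory of Sec. V D no wait is needed, since $w_2=O(a^2)$ at ignition. This completes the proof of Theorem 3.

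### F. Clustering around the MPAP

We use the conventions of Sec. V A. The compact set $Z=\{V\le\Delta\}\subset\Omega$ meets $\partial\Omega$ only at gates, and is invariant under both relaxations. We have shown that $\tau\le t_+=e^{(\Delta+\gamma)/D}$ with probability tending to one.

On any closed subset of $\Omega$ disjoint from $Z$, the minimum of $V$ exceeds $\Delta$. Apply (13) with $t=t_+$ and $\gamma$ small. It shows that the last excursion from $O_r$ stays in any prescribed neighborhood of $Z$ until it leaves $\Omega'$. For $\Omega'$ close to $\Omega$, it leaves near a gate.

It remains to exclude a neighborhood of each point $z_0\in Z\setminus\mathcal C$. Take a smooth bump $\varphi\ge0$ that is positive at $z_0$ and has small support, and define

$$\chi=\int_0^\infty\varphi\,dt .$$

If $d\ne0$ at $z_0$, integrate along the fast relaxation. If $d=0$, let $\varphi$ depend only on $w$ and integrate along the slow relaxation.

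Orbits in $Z$ that start near a gate miss the support of $\varphi$, since otherwise a limit of such orbits would be a leg passing through it. All other orbits converge, locally uniformly, to stable rest points. So $\chi$ extends smoothly to a neighborhood of $Z$, and vanishes near the gates and near those rest points. It is nonincreasing along the flow, and $\chi(z_0)>0$.

In the fast case, $\lambda<1$ and $|\nabla_u\chi|\le C|f|$. For small $\delta$, replace $U$ in (12) by

$$\tilde U=\frac{\theta}{1-\lambda}\,[B(u,m)-\delta\chi],\qquad\theta=1-2C^2\delta^2 .$$

The first expression in (11) becomes

$$
\frac{\theta}{1-\lambda}\Big[-(1-\theta)|f|^2+(2\theta-1)\,\delta\,f\cdot\nabla_u\chi+\theta\delta^2|\nabla_u\chi|^2\Big]\le-\kappa|f|^2 .
$$

The modified pair is therefore admissible near $Z$. In the slow case, $\lambda>0$, and the same calculation applies to $W$, with $m$ in place of $f$.

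Take the remaining weight in (12) close to its supremum, or finite if that supremum is infinite. From $z_0$ to any gate, the modified sum $U+W$ then rises by at least

$$\Delta-V(z_0)+\kappa\delta-O(\delta^2).$$

Fix $\delta$ so that the excess over $\Delta-V(z_0)$ is positive.

Use (13), with the pair (12), to count passages from $O_r$ to a small neighborhood of $z_0$ before $t_+$. Use (14), with the modified pair, for the continuation to a gate. By the strong Markov property, the last excursion visits this neighborhood on its way to a gate with probability at most

$$Ce^{(C\gamma-\kappa\delta)/D}+o(1).$$

This vanishes for small $\gamma$. Finitely many such neighborhoods cover the points of $Z$ at distance at least $\rho/2$ from $\mathcal C$. Choosing $\gamma$, then $r$, and in setting (N) finally $a$, completes the proofs of Theorems 1 and 2. ∎

## VI. Conclusions

For weak noise and slow recovery, the activation exponent is that of a Kramers problem with the single noise intensity $D_1+D_2/\epsilon$ in the deformed potential $G_\lambda$. Internal noise supplies the fraction $\lambda$ of the displacement to the gate, and external noise supplies the rest.

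Near threshold, the noise dependence (9) is the same for every symmetric network. This is a precise counterpart of the universality observed in Ref. [1]. Internal noise alone acts like external noise of intensity $4D_2/\epsilon$. For $0<\lambda<1$, the two sources together activate the system exponentially faster than either would alone.

The results concern exponents and paths, and do not give the prefactor or the shape of the TFP distribution. The network formulas are of leading order in $b^2-1$. The limit also requires $\epsilon\ll(b^2-1)^2$, so the values $\epsilon=0.05$, $b=1.05$ simulated in Ref. [1] lie outside it, and no quantitative agreement with those data is claimed.
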